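\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\ind}{\mathbf 1}
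\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rad}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[Complex interpolation with admissible weights]{Complex interpolation of Sobolev spaces with admissible weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B70, 46E35; Secondary: 42B25, 46B09, 46E40}
\keywords{Complex interpolation, weighted Sobolev spaces, Poincar\'e inequality, UMD spaces, square functions}

\begin{abstract}
Let $w$ be any weight on $\RR^d$ that is doubling and satisfies a $p$-Poincar\'e inequality on its support. We prove that the Sobolev spaces $W^{k,p}(w;X)$ form a complex interpolation scale if and only if the Banach space $X$ is UMD and the support of $w$ stays away from hyperplanes at all small scales. Neither the $A_p$ condition nor any smoothness of the boundary is needed. We also interpolate the smoothness, the integrability and the weight simultaneously, describe the spaces of fractional order intrinsically, and treat Dirichlet conditions on rough sets. The main tool is a Littlewood--Paley theory of arbitrary order for such weights.
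\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the identity
\begin{equation}\label{eq:main}
 \big[W^{k_0,p}(w;X),W^{k_1,p}(w;X)\big]_\theta=W^{k,p}(w;X),\qquad k=(1-\theta)k_0+\theta k_1,
\end{equation}
for weighted Sobolev spaces of functions with values in a Banach space $X$. Since the work of Seeley \cite{Se72}, such identities have been the standard way to compute domains of fractional powers of elliptic operators. These domains are needed, for instance, to perturb the $H^\infty$-calculus.

If $w$ is a Muckenhoupt $A_p$ weight and $X$ is UMD, then \eqref{eq:main} holds on $\RR^d$ by Fourier multiplier theory, and on the half-space by reflection, see \cite{LMV18}. However, the weights that allow one to solve equations on rough domains, or without compatibility conditions, lie outside $A_p$, see \cite{LLRV24,LLRV25}. Both tools then fail. Roodenburg \cite{Ro25} proved \eqref{eq:main}, also with normal boundary conditions, for the weights $\dist(\cdot,\partial\OO)^\gamma$ on the half-space and on smooth bounded domains, where $\gamma>-1$ and $\gamma\neq jp-1$ for $j\in\NN_1$. That proof uses Hardy's inequality to move $\gamma$ into the Muckenhoupt range, and so it is tied to power weights.\\

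We settle the problem for all admissible weights, the standard class in the theory of degenerate elliptic equations \cite{HKM06}. A \emph{weight} is a nonzero function $0\le w\in L^1_{\rm loc}(\RR^d)$. It may vanish on a large set, so it encodes the domain as well. We denote the support of the measure $w\dd x$ by $S$, and averages with respect to this measure by $\av{\cdot}_E$. The weight is \emph{$p$-admissible} if there are $C,\lambda\ge1$ such that
\begin{equation}\label{eq:adm}
 w(2B)\le Cw(B)\quad\text{and}\quad \av{|u-\av u_B|}_B\le Cr\av{|\nabla u|^p}_{\lambda B}^{1/p}
\end{equation}
for all $u\in C^\infty(\RR^d)$ and all balls $B=B(x,r)$ with $x\in S$. The space $W^{k,p}(w;X)$ is the completion of $\Cc(\RR^d;X)$ in the weighted Sobolev norm. We call $S$ \emph{thick up to scale $r_0$} if there is a $c>0$ such that
\begin{equation}\label{eq:thick}
 \sup_{y\in S\cap B(x,r)}|e\cdot(y-x)|\ge cr\qquad\text{for }x\in S,\ 0<r<r_0,\ |e|=1.
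\end{equation}
We say \emph{thick} if $r_0=1$ and \emph{uniformly thick} if $r_0=\diam S$. For bounded sets the two notions agree. Condition \eqref{eq:thick} is known from the study of Markov's inequality \cite{JW84}.

\begin{theorem}\label{thm:A}
Let $p\in(1,\infty)$, let $w$ be $p$-admissible and let $X\neq\{0\}$ be a complex Banach space. Let $k_0<k<k_1$ belong to $\NN_0$. Then \eqref{eq:main} holds if and only if $X$ is UMD and $S$ is thick.
\end{theorem}

Some remarks on the scope of Theorem \ref{thm:A} are in order.
\begin{enumerate}[(i)]
\item If $S=\RR^d$, then thickness is automatic. Hence \eqref{eq:main} holds for UMD spaces and every $p$-admissible weight in the sense of \cite{HKM06}. Examples are $|x|^\gamma$ for $d\ge2$ and $\gamma>-d$, and $J^{1-p/d}$ for $p<d$ and $J$ a quasiconformal Jacobian.
\item Let $v$ be such a weight, $\OO$ a uniform domain and $\gamma\ge0$. Then $\ind_\OO\dist(\cdot,\partial\OO)^\gamma v$ is $p$-admissible \cite{BS07} and its support is uniformly thick. This covers the weights of \cite{Ro25} for all $\gamma>-1$. It also covers domains with fractal boundary.
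\item The support may have empty interior, as for Lebesgue measure on the carpets of positive area in \cite{MTW13}. On the other hand, a domain with an outward cusp is not thick.
\item The necessity of the UMD property appears to be new even for $d=1$ and $w=1$.
\end{enumerate}

Two questions raised in \cite{Ro25} are whether $p$ and the weight can be interpolated as well, and what happens for fractional smoothness. The lack of an intrinsic description of the fractional spaces is also pointed out in \cite{LLRV25}. The next theorem answers these questions for admissible weights and spaces without boundary conditions. Let $\PP_n$ denote the polynomials of degree at most $n$ and put $\osc_n(f;x,r):=\inf_{P\in\PP_n}\av{|f-P|}_{B(x,r)}$.

\begin{theorem}\label{thm:B}
For $i\in\{0,1\}$ let $p_i\in(1,\infty)$, $k_i\in\NN_0$ and let $w_i$ be $p_i$-admissible. Assume that $w_0$ and $w_1$ have the same uniformly thick support, or that $w_0=w_1$ has thick support. Let $X$ be UMD, $\theta\in(0,1)$ and
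\begin{equation}\label{eq:par}
 s=(1-\theta)k_0+\theta k_1,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad w=w_0^{(1-\theta)p/p_0}w_1^{\theta p/p_1}.
\end{equation}
Put $Y:=[W^{k_0,p_0}(w_0;X),W^{k_1,p_1}(w_1;X)]_\theta$.
\begin{enumerate}[(i)]
\item If $s\in\NN_0$ and $w$ is $p$-admissible, then $Y=W^{s,p}(w;X)$.
\item If $s>0$ and $X=\CC$, then $Y$ consists of the $f\in L^p(w)$ for which
\begin{equation}\label{eq:osc}
 \|f\|_{L^p(w)}+\Big\|\Big(\int_0^1\big(r^{-s}\osc_{\lfloor s\rfloor}(f;\cdot,r)\big)^2\frac{\dd r}r\Big)^{1/2}\Big\|_{L^p(w)}
\end{equation}
is finite, and this is an equivalent norm.
\end{enumerate}
\end{theorem}

For general $X$ and $s$ the space $Y$ is identified in Theorem \ref{thm:H}. Dirichlet conditions are treated in Theorem \ref{thm:Dir}. Earlier results with a change of weight are contained in \cite{CE19}, for first-order spaces and weights with a regular quotient, and in \cite[Proposition 3.9]{LLRV24}, for large powers on the half-space. For real interpolation of first-order spaces under a Poincar\'e inequality we refer to \cite{Ba09}.\\

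The positive results rest on the following decomposition, see Theorem \ref{thm:frame}. It is a counterpart of the $\varphi$-transform \cite{FJ90}.

\begin{theorem}\label{thm:C}
Let $p\in(1,\infty)$, $m\in\NN_0$, let $w$ be $p$-admissible with thick support and let $X$ be UMD. There is an expansion into smooth, compactly supported functions which exhibits $W^{k,p}(w;X)$ as a retract of a dyadic square function space, simultaneously for all $k\in\{0,\dots,m\}$.
\end{theorem}

The difficulty is a conflict between two kinds of cancellation. Estimates in $L^p(w)$ require moments that vanish with respect to the weight, whereas derivatives have vanishing moments with respect to Lebesgue measure. We show that the discrepancy satisfies a Carleson condition. To this end we dualise the Poincar\'e inequality to obtain test vector fields, and use the $T(b)$ argument with a decomposition into cones from the solution of the Kato problem \cite{AHLMT02}. We then prove a weighted version of the theorem of Dorronsoro \cite{Do85}, for which unweighted UMD-valued results can be found in \cite{HLN16}. Related quantitative consequences of Poincar\'e inequalities and of families of curves are obtained in \cite{Az21,BO20}. For the necessity of UMD we combine the transference method of Bourgain \cite{Bo83} with a small vertical shift in the interpolation strip.

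Some problems remain. We do not treat the general normal boundary operators of \cite{Ro25}, which would need a trace theory for admissible weights. We also do not decide whether the weight $w$ in \eqref{eq:par} is always $p$-admissible. It is so if $w_0=w_1$, if $w_i\in A_{p_i}(\RR^d)$ for $i=0,1$, and for the weights of \cite{Ro25}.

\subsection*{Outline}
Section \ref{sec:pre} collects notation and general tools. The Carleson estimate is proved in Section \ref{sec:car} and applied to derivatives in Section \ref{sec:der}. Section \ref{sec:frame} contains the decomposition of Theorem \ref{thm:C}. The interpolation theorems and their converse are proved in Section \ref{sec:int}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $\NN_0=\{0,1,\dots\}$ and $\NN_1=\{1,2,\dots\}$. Balls are open and, unless stated otherwise, centred in $S$. Integrals without a differential are taken with respect to Lebesgue measure, $|E|$ is the Lebesgue measure of $E$, and $w(E)=\int_Ew$. The tuple of derivatives of order $k$ is $\nabla^kf$. Implicit constants depend only on $d$, on the exponents and orders involved, on $X$ and on the constants in the hypotheses.

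A weight is \emph{doubling} if it satisfies the first inequality in \eqref{eq:adm}. Then $(S,w\dd x)$ is a space of homogeneous type. Its Muckenhoupt classes are denoted by $A_t(w)$, and we put $M_tf(x):=\sup_{B\ni x}\av{\|f\|^t}_B^{1/t}$ and $M:=M_1$. A superscript indicates the weight where necessary. On such spaces we use the weighted maximal theorem, the openness of the $A_t$ condition and the Jones factorisation \cite[Chapters I and II]{ST89}, as well as the Fefferman--Stein inequality \cite{GLY09}.

\subsection{Weighted Sobolev spaces}
Let $p\in(1,\infty)$ and let $w$ be $p$-admissible. The norm of $W^{k,p}(w;X)$ is $\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^p(w;X)}$.

\begin{lemma}
The natural map $W^{k,p}(w;X)\to L^p(w;X)$ is injective.
\end{lemma}
\begin{proof}
By induction and by applying functionals, it suffices to consider real $u_n\in\Cc(\RR^d)$ with $u_n\to0$ and $\nabla u_n\to G$ in $L^p(w)$. For $\xi\in\RR^d$, apply \eqref{eq:adm} to $u_n-\xi\cdot x$ and let $n\to\infty$. This gives
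\[
 \av{|\xi\cdot(x-\av x_B)|}_B\lesssim r\av{|G-\xi|^p}_{\lambda B}^{1/p}.
\]
Let $x_0$ be a Lebesgue point of $w$ with $w(x_0)>0$ which is also an $L^p(w)$-Lebesgue point of $G$. Taking $\xi=G(x_0)$, $B=B(x_0,r)$ and $r\to0$, we find $G(x_0)=0$.
\end{proof}

By mollification, \eqref{eq:adm} extends to Lipschitz functions on $\RR^d$. At almost every point of $S$, the length of the gradient of such a function equals the pointwise Lipschitz constant of its restriction to $S$. Hence $(S,w\dd x)$ is a complete doubling metric measure space with a $p$-Poincar\'e inequality. By the theorem of Keith and Zhong \cite{KZ08}, it has a $q$-Poincar\'e inequality for some $q\in(1,p)$. By \cite[Theorem 5.1]{HK00} and density we obtain
\begin{equation}\label{eq:qq}
 \av{|u-\av u_B|^q}_B^{1/q}\lesssim r\av{|\nabla u|^q}_{CB}^{1/q},\qquad u\in W^{1,p}(w).
\end{equation}
We fix this $q$. The following estimate is of a well-known type, see \cite{BH93}.

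\begin{lemma}\label{lem:point}
Let $k\in\NN_1$, let $X$ be a Banach space and let $f\in W^{k,p}(w;X)$. Let $S_f\subseteq S$ be the set of common Lebesgue points, with respect to $w$, of the $\partial^\alpha f$. For $x\in S_f$ let $T_xf$ be the Taylor polynomial of degree $k-1$. For a ball $B$ put $g:=M_q(\ind_{CB}\nabla^kf)$, with $C$ sufficiently large. Then
\[
 \|\partial^\alpha(f-T_xf)(y)\|\lesssim|x-y|^{k-|\alpha|}(g(x)+g(y)),\qquad x,y\in S_f\cap B,\ |\alpha|<k.
\]
\end{lemma}
\begin{proof}
By applying functionals we may assume that $X=\CC$. For a ball $U$ of radius $r$, let $P_U\in\PP_{k-1}$ be determined by $\av{\partial^\alpha(f-P_U)}_U=0$ for $|\alpha|<k$. Iterating \eqref{eq:qq} gives
\[
 \av{|\partial^\alpha(f-P_U)|}_U\lesssim r^{k-|\alpha|}\av{|\nabla^kf|^q}_{CU}^{1/q}.
\]
If $U'\subseteq U$ has comparable radius, the same bound follows for $|\av{\partial^\alpha(P_U-P_{U'})}_{U'}|$. By downward induction on $|\alpha|$ it also holds for $\sup_U|\partial^\alpha(P_U-P_{U'})|$. Now take $U=B(x,3|x-y|)$ and telescope along balls shrinking to $z\in\{x,y\}$. We obtain $|\partial^\alpha(f-P_U)(z)|\lesssim r^{k-|\alpha|}g(z)$. The case $z=x$ controls the polynomial $P_U-T_xf$ on $U$, and the case $z=y$ completes the proof.
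\end{proof}

\subsection{Dyadic cubes}
Let $w$ be doubling. By \cite[Theorem 11]{Ch90} there are $\delta\in(0,1)$, $a_0,A_0>0$ and nested partitions $\DD_j$, $j\in\ZZ$, of $S$ up to $w$-null sets with the following property. Each $Q\in\DD_j$ has a centre $z_Q\in S$ such that, with $\ell(Q):=\delta^j$,
\[
 S\cap B(z_Q,a_0\ell(Q))\subseteq Q\subseteq B(z_Q,A_0\ell(Q)).
\]
Moreover, for some $\eta_0>0$,
\begin{equation}\label{eq:small}
 w(\{x\in Q:\dist(x,S\setminus Q)\le t\ell(Q)\})\lesssim t^{\eta_0}w(Q),\qquad t>0.
\end{equation}
Property \eqref{eq:small} is only used in Proposition \ref{prop:RH}, whose statement does not involve cubes. Elsewhere the same cubes can therefore be used for all doubling weights with the same null sets.

Cubes carry their generation, and $Q\subseteq R$ means that $Q$ is $R$ or a descendant of $R$. We put $\DD_+:=\bigcup_{j\ge0}\DD_j$ and $B_Q:=B(z_Q,A\ell(Q))$, where $A\ge A_0+2$ is a constant that may be taken as large as needed. In each generation the balls $B_Q$ have bounded overlap, and $B_Q\subseteq2B_R$ if $Q\subseteq R$. A \emph{bump family} consists of functions $\psi_Q\in\Cc(B_Q)$ with $\|\partial^\alpha\psi_Q\|_\infty\le C_\alpha\ell(Q)^{-|\alpha|}$ for all $\alpha$.

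\subsection{Properties of Banach spaces}
For a countable family $(x_i)_{i\in I}$ in $X$ and independent random signs $\eps_i$, put
\[
 \rad{x_i}_{i\in I}:=\sup_{J\subseteq I\text{ finite}}\Big(\mathbb E\Big\|\sum_{i\in J}\eps_ix_i\Big\|^2\Big)^{1/2}.
\]
For $X=\CC$ this is the $\ell^2$-norm. By the contraction principle it is stable under bounded scalar multipliers. For $x_i'\in X'$ we have $|\sum_i\av{x_i,x'_i}|\le\rad{x_i}_i\rad{x'_i}_i$.

We use the following facts on UMD spaces, see \cite[Chapters 4 and 5]{HNVW16} and \cite[Section 6.4]{HNVW17}. Let $X$ be UMD and $t\in(1,\infty)$.
\begin{enumerate}[(i)]
\item The dual $X'$ is UMD, and Mihlin's multiplier theorem holds in $L^t(\RR^d;X)$.
\item The conditional expectations $\mathbb E_n$ of any filtration satisfy the martingale inequality $\|\rad{(\mathbb E_{n+1}-\mathbb E_n)f}_n\|_{L^t}\lesssim\|f\|_{L^t}$ and Stein's inequality $\|\rad{\mathbb E_ng_n}_n\|_{L^t}\lesssim\|\rad{g_n}_n\|_{L^t}$.
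\item If $\rad{x_i}_{i\in I}<\infty$, then $\sum_i\eps_ix_i$ converges in mean square.
\end{enumerate}
Conversely, $X$ is UMD as soon as Paley--Walsh martingale differences are unconditional in one space $L^t(X)$.

\subsection{Square functions}
For a family $c=(c_Q)$ in $X$ and a cube $R$, define
\[
 \GG c(x):=\rad{c_Q}_{Q\ni x},\qquad \GG_Rc(x):=\rad{c_Q}_{x\in Q\subseteq R}.
\]
In this subsection $\nu$ is a doubling weight and $t\in(1,\infty)$. The first lemma is a standard sparse domination argument, compare \cite{Le13}.

\begin{lemma}\label{lem:stop}
Let $R_0$ be a cube, $h\ge0$ and $\eta>0$. Suppose that
\[
 \nu\big(\{x\in R:\GG_Rc(x)\le\textstyle\inf_Rh\}\big)\ge\eta\,\nu(R)\qquad\text{for all }R\subseteq R_0.
\]
Then $\|\GG_{R_0}c\|_{L^t(v\nu)}\lesssim\eta^{-1}\|\ind_{R_0}h\|_{L^t(v\nu)}$ for every $v\in A_t(\nu)$.
\end{lemma}
\begin{proof}
Put $h_R:=\inf_Rh$. The stopping children of $R$ are the maximal $R'\subseteq R$ with $\rad{c_Q}_{R'\subseteq Q\subseteq R}>h_R$. The part $E_R$ of $R$ that they do not cover satisfies $\nu(E_R)\ge\eta\nu(R)$. The cubes in $R$ that lie in no stopping child contribute at most $h_R\ind_R$ to $\GG_Rc$. Starting from $R_0$ and iterating, we obtain a family $\mathcal F$ with $\GG_{R_0}c\le\sum_{R\in\mathcal F}h_R\ind_R$ and with disjoint sets $E_R$. For $u\ge0$ it follows that
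\[
 \int(\GG_{R_0}c)\,u\nu\le\eta^{-1}\sum_{R\in\mathcal F}h_R\av u^\nu_R\,\nu(E_R)\lesssim\eta^{-1}\int_{R_0}h\,(M^\nu u)\,\nu.
\]
It remains to use that $M^\nu$ is bounded on $L^{t'}(v^{1-t'}\nu)$.
\end{proof}

\begin{lemma}\label{lem:LP}
Let $X$ be UMD.
\begin{enumerate}[(i)]
\item If each $g_Q$ vanishes outside $B_Q$ and $c_Q=\nu(Q)^{-1}\int g_Q\nu$, then $\|\GG c\|_{L^t(\nu)}\lesssim\|\rad{g_Q}_Q\|_{L^t(\nu)}$.
\item Let $|\kappa_Q|\le\ind_{B_Q}$ and $\int\kappa_Q\nu=0$. Suppose that every $\kappa_Q$ is $\ell(Q)^{-1}$-Lipschitz on $\RR^d$, or that every $\kappa_Q$ is $\ell(Q)^{-1}$-Lipschitz on $Q$ and vanishes outside $Q$. Then $c_Q(f):=\nu(Q)^{-1}\int f\kappa_Q\nu$ satisfies
\[
 \|\GG c(f)\|_{L^t(v\nu)}\lesssim\|f\|_{L^t(v\nu;X)},\qquad v\in A_t(\nu).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1: proof of (i).} There are $3^d$ Euclidean dyadic grids such that each $B_Q$ lies in a cube $I_Q$ of one of them, with side length $2^{-n(Q)}\eqsim\ell(Q)$. We treat each grid separately. Let $\mathbb E_n$ be its conditional expectations with respect to $\nu$. Since $\nu(I_Q)\eqsim\nu(Q)$, the function $c_Q\ind_Q$ is $\mathbb E_{n(Q)}g_Q$ times a bounded scalar function. Thus (i) follows from Stein's inequality.

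\textit{Step 2: proof of (ii) for $v=1$.} In the first case put $\Delta_n:=\mathbb E_{n+1}-\mathbb E_n$. We have $\mathbb E_{n(Q)}\kappa_Q=0$, so that
\[
 \int f\kappa_Q\nu=\sum_{i\ge0}\int(\Delta_{n(Q)+i}f)(\Delta_{n(Q)+i}\kappa_Q)\,\nu,\qquad |\Delta_{n(Q)+i}\kappa_Q|\lesssim2^{-i}\ind_{I_Q}.
\]
By (i) with a larger $A$, the contraction principle and bounded overlap, the $i$-th term contributes at most $C2^{-i}\|\rad{\Delta_nf}_n\|_{L^t(\nu)}\lesssim2^{-i}\|f\|_{L^t(\nu;X)}$. In the second case, argue in the same way with the filtration generated by the $\DD_j$ and with $I_Q=Q$.

\textit{Step 3: general $v$.} Choose $t_1\in(1,t)$ with $v\in A_{t/t_1}(\nu)$. Step 2 in $L^{t_1}(\nu)$, applied to $\ind_{2B_R}f$, and Chebyshev's inequality verify the hypothesis of Lemma \ref{lem:stop} with $h=CM^\nu_{t_1}f$ and $\eta=\frac12$. Sum the resulting estimate over $R_0\in\DD_j$ and let $j\to-\infty$.
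\end{proof}

\subsection{The complex interpolation method}
We follow \cite{Tr78}. The space $\mathscr H(Y_0,Y_1)$ consists of the bounded continuous functions from the strip $0\le\operatorname{Re}z\le1$ to $Y_0+Y_1$ that are holomorphic in the interior, and bounded and continuous into $Y_j$ on the line $\operatorname{Re}z=j$. Its norm is invariant under vertical shifts. Hence
\begin{equation}\label{eq:shift}
 \|F(\theta+\ii\tau)\|_{[Y_0,Y_1]_\theta}\le\|F\|_{\mathscr H(Y_0,Y_1)},\qquad\tau\in\RR.
\end{equation}
For weights with the same null sets and $p,w$ as in \eqref{eq:par}, the Stein--Weiss theorem \cite[Section 14.3]{HNVW24} states that
\begin{equation}\label{eq:SW}
 [L^{p_0}(w_0;Y_0),L^{p_1}(w_1;Y_1)]_\theta=L^p(w;[Y_0,Y_1]_\theta).
\end{equation}

\section{Carleson estimates for admissible weights}\label{sec:car}

In Sections \ref{ss:ibp} and \ref{ss:RH}, $w$ is $p$-admissible and $S$ is thick up to scale $r_0\in(0,\infty]$. Then $S$ is also thick up to any fixed multiple of $r_0$. All cubes and balls in these two subsections have size at most such a multiple.

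\subsection{The error in integration by parts}\label{ss:ibp}
We measure how far $w$ is from being constant near $Q$ by
\[
 a(Q):=\sup\Big\{\frac{\ell(Q)}{w(Q)}\Big|\int(\nabla\psi)\,w\Big|:\psi\in\Cc(B_Q;\RR),\ \|\nabla^2\psi\|_\infty\le\ell(Q)^{-2}\Big\}.
\]
Note that $a(Q)\lesssim1$. Fix a bump family $(\phi_Q)$ with $\phi_Q$ supported in $B(z_Q,a_0\ell(Q))$ and $\int\phi_Qw=w(Q)$.

\begin{proposition}\label{prop:car}
For $t\in(1,\infty)$ and every cube $R$ we have $\|\GG_Ra\|_{L^t(w)}\lesssim w(R)^{1/t}$.
\end{proposition}
\begin{proof}
Choose $\psi_Q$ as in the definition of $a(Q)$ such that $\gamma_Q:=\ell(Q)w(Q)^{-1}\int(\nabla\psi_Q)w$ satisfies $|\gamma_Q|\ge a(Q)/2$.

\textit{Step 1: test vector fields.} Let $R$ be a cube and $|e|=1$. We construct $b:\RR^d\to\RR^d$, vanishing outside $R$, and a function $h$ with $|h|\lesssim\ell(R)^{-1}$ such that
\begin{equation}\label{eq:b}
 \av{|b|^{p'}}_R\lesssim1,\qquad e\cdot\av b_R=1,\qquad\int b\cdot\nabla u\,w=\int uh\,w\quad\text{for }u\in C^\infty(\RR^d).
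\end{equation}
Let $B=B(z_R,r)$ with $r=a_0\ell(R)/\lambda$, and put $h(x):=r^{-2}\ind_B(x)\,e\cdot(x-\av x_B)$. Since $\int hw=0$, \eqref{eq:adm} gives
\[
 \Big|\int uhw\Big|\lesssim w(R)^{1/p'}\|\ind_R\nabla u\|_{L^p(w)}.
\]
The Hahn--Banach theorem yields a field $b$ with the first and third property in \eqref{eq:b}. Taking $u(x)=e\cdot x$, we find
\[
 \int e\cdot b\,w=r^{-2}\int_B|e\cdot(x-\av x_B)|^2w\gtrsim w(R).
\]
Indeed, by \eqref{eq:thick} there is a $y\in S\cap\frac12B$ with $|e\cdot(y-z_R)|\ge cr/2$. Hence $|e\cdot(x-\av x_B)|\ge cr/8$ on one of the balls of radius $cr/8$ around $y$ and $z_R$. Multiplying $b$ and $h$ by a bounded constant gives \eqref{eq:b}.

\textit{Step 2: testing.} On $S$ we have
\[
 \gamma_Q\ind_Q=\ell(Q)\nabla\psi_Q-\big(\ell(Q)\nabla\psi_Q-\gamma_Q\phi_Q\big)-\gamma_Q(\phi_Q-1)\ind_Q.
\]
Integrate this against $w(Q)^{-1}bw$. By \eqref{eq:b}, the first term on the right gives $O(\ell(Q)/\ell(R))$. The other two terms have mean zero, and Lemma \ref{lem:LP}(ii) applies to them. Thus $c_Q:=\gamma_Q\cdot\av b_Q$ satisfies
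\begin{equation}\label{eq:test}
 \|\GG_Rc\|_{L^{p'}(w)}\lesssim w(R)^{1/p'}.
\end{equation}

\textit{Step 3: decomposition into cones.} Let $U$ be the union of the maximal $Q\subseteq R$ with $e\cdot\av b_Q<\frac12$. Then
\[
 w(R)=\int_Re\cdot b\,w\le\tfrac12w(R)+Cw(R)^{1/p'}w(R\setminus U)^{1/p}.
\]
So $w(R\setminus U)\ge2\eta w(R)$ for some $\eta>0$. By \eqref{eq:test} and the maximal theorem, there are a constant $K$ and a set $E\subseteq R\setminus U$ with $w(E)\ge\eta w(R)$ such that
\[
 \GG_Rc(x)\le K\quad\text{and}\quad\sup_{x\in Q\subseteq R}|\av b_Q|\le K\qquad\text{for }x\in E.
\]
Neither $\eta$ nor $K$ depends on $R$ or $e$.

Put $\gamma^e_Q:=|\gamma_Q|$ if $\big|\gamma_Q-|\gamma_Q|e\big|\le|\gamma_Q|/(4K)$, and $\gamma^e_Q:=0$ otherwise. If $Q\subseteq R$ meets $E$, then $|c_Q|\ge\gamma_Q^e/4$. Hence $\GG_R\gamma^e\le4K$ on $E$. The family $\gamma^e$ does not depend on $R$, so Lemma \ref{lem:stop} with a constant function gives $\|\GG_R\gamma^e\|_{L^t(w)}\lesssim w(R)^{1/t}$. Finally, sum over a finite $\frac1{4K}$-net of unit vectors $e$.
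\end{proof}

\subsection{Comparison with Lebesgue measure}\label{ss:RH}
To use Euclidean Fourier analysis for smooth functions, we need the following auxiliary estimate. The passage from a Carleson condition to a reverse H\"older inequality goes back to \cite{FKP91}. We use an entropy computation. Entropy methods for measures under differential constraints, which quantify \cite{DR16}, appear in \cite{DGPR26}. For $S=\RR$ the estimate follows from \cite{BBK06}.

\begin{proposition}\label{prop:RH}
We have $w>0$ almost everywhere on $S$. There is an $\eps>0$ such that for all balls $B$
\begin{equation}\label{eq:RH}
 |S\cap B|\gtrsim|B|,\qquad\Big(\frac1{|B|}\int_Bw^{1+\eps}\Big)^{\frac1{1+\eps}}\lesssim\frac{w(B)}{|B|}\lesssim\Big(\frac1{|B|}\int_{S\cap B}w^{-\eps}\Big)^{-\frac1\eps}.
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1: an entropy bound.} Put $\omega_Q:=w(Q)/\ell(Q)^d$. We claim that
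\begin{equation}\label{eq:ent}
 \int_Rw\log(1+w/\omega_R)\lesssim w(R).
\end{equation}
Let $\varphi\ge0$ be smooth, radial and supported in the open unit ball, with $\int\varphi=1$ and $\varphi(0)>0$. Then $x\varphi(x)=\nabla\Phi(x)$ for a smooth $\Phi$ supported in the same ball. Write $g_t:=t^{-d}g(\cdot/t)$ and set
\[
 u_t:=\varphi_t*(\ind_Rw),\qquad V_t:=(x\varphi)_t*(\ind_Rw).
\]
Then $\partial_tu_t=-\operatorname{div}V_t$ and $|V_t|\le u_t$. Therefore
\[
 H(t):=\int(u_t+\omega_R)\log(1+u_t/\omega_R)\quad\text{satisfies}\quad H'(t)=\int\frac{\nabla u_t\cdot V_t}{u_t+\omega_R}.
\]
Let $\delta^{j+1}<t\le\delta^j\le\ell(R)$. The set $\{u_t>0\}$ is covered by the balls $B'_Q:=B(z_Q,(A_0+1)\delta^j)$ with $Q\in\DD_j$ and $Q\subseteq R$. On $B'_Q$ we have $t|\nabla u_t|\lesssim\omega_Q$, so that
\[
 J_Q:=t\int_{B'_Q}\frac{|\nabla u_t||V_t|}{u_t+\omega_R}\lesssim w(Q).
\]
By \eqref{eq:small}, the cubes with $S\cap B_Q\not\subseteq R$ have total weight $O((\delta^j/\ell(R))^{\eta_0}w(R))$.

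For the other cubes, the definition of $a(Q)$ gives $t|\nabla u_t|+|V_t|\lesssim a(Q)\omega_Q$ on $B'_Q$. Also $u_t(z_Q)\gtrsim\omega_Q$. If $a(Q)$ is below a small constant, it follows that $u_t\gtrsim\omega_Q$ on $B'_Q$, and hence $J_Q\lesssim a(Q)^2w(Q)$. If not, the same bound follows from $J_Q\lesssim w(Q)$.

Proposition \ref{prop:car} with exponent $2$ now gives $\int_0^{\ell(R)}|H'(t)|\dd t\lesssim w(R)$. Since $H(\ell(R))\lesssim w(R)$, Fatou's lemma proves \eqref{eq:ent}.

\textit{Step 2: conclusion.} For $E\subseteq R$ and $L>0$, \eqref{eq:ent} gives $w(E)\le L\omega_R|E|+Cw(R)/\log(1+L)$. A ball is covered by boundedly many cubes of comparable size, so the same bound holds for balls. Hence there is a $\sigma>0$ such that
\begin{equation}\label{eq:half}
 E\subseteq R,\quad|E|\le\sigma\ell(R)^d\quad\Longrightarrow\quad w(E)\le\tfrac12w(R),
\end{equation}
and likewise for balls. Taking $E=R$ shows that $|R|\eqsim\ell(R)^d$. Taking $E=B\cap\{w>0\}$ shows that $S\cap\{w=0\}$ has no density points.

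Put $m_Q:=w(Q)/|Q|$. For large $L$, \eqref{eq:half} shows that the maximal $Q\subseteq R$ with $m_Q>Lm_R$ have total weight at most $w(R)/2$. The maximal $Q\subseteq R$ with $m_Q<m_R/3$ have total weight at most $w(R)/3$. By \eqref{eq:half}, their complement has Lebesgue measure at least $\sigma'|R|$ for some $\sigma'>0$. The values $m_Q$ of a cube and its parent are comparable, so iteration gives
\[
 w(R\cap\{w>C^nm_R\})\le2^{-n}w(R),\qquad|R\cap\{w<C^{-n}m_R\}|\le(1-\sigma')^n|R|.
\]
This proves \eqref{eq:RH} for cubes, and then for balls by covering.
\end{proof}

\subsection{Reference weights}
To interpolate between two weights, we need averages that are bounded for both.

\begin{definition}
A doubling weight $\nu$ is a \emph{reference weight} for $w$ if it has the same null sets as $w$ and $w/\nu\in A_1(\nu)$, that is,
\begin{equation}\label{eq:ref}
 \frac{\nu(x)}{\nu(B)}\lesssim\frac{w(x)}{w(B)}\qquad\text{for all balls }B\text{ and almost all }x\in B.
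\end{equation}
\end{definition}

A weight that has a reference weight is doubling, and a doubling weight is its own reference weight. By H\"older's inequality, a common reference weight for $w_0$ and $w_1$ is also one for the weight $w$ in \eqref{eq:par}.

\begin{lemma}\label{lem:ref}
Two admissible weights $w_0,w_1$ with the same uniformly thick support $S$ have a common reference weight.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:RH}, $\ind_S$ is doubling and $w_0,w_1\in A_t(\ind_S)$ for some $t>1$. The Jones factorisation gives $w_i=u_iv_i^{1-t}$ with $u_i,v_i\in A_1(\ind_S)$. Put $\nu:=(v_0v_1)^{1-t}\ind_S$.

Let $m_i$ be the essential infimum of $v_i$ on $S\cap B$. It changes by a bounded factor if $B$ is doubled. On half of $S\cap B$ we have both $v_0\lesssim m_0$ and $v_1\lesssim m_1$. Hence $\nu(B)\eqsim(m_0m_1)^{1-t}|S\cap B|$, and $\nu$ is doubling. Moreover, $w_i(B)\lesssim m_i^{1-t}u_i(x)|S\cap B|$ for almost every $x\in S\cap B$. Therefore
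\[
 \frac{\nu(x)}{\nu(B)}\lesssim\frac{(v_i(x)/m_i)^{1-t}}{|S\cap B|}\lesssim\frac{w_i(x)}{w_i(B)}.\qedhere
\]
\end{proof}

\section{Square function estimates for derivatives}\label{sec:der}

In this section $w$ is $p$-admissible with thick support, $X$ is UMD and all cubes belong to $\DD_+$. We begin with the estimate of Dorronsoro type. Its kernels need not be smooth, which will allow us to change the weight.

\begin{proposition}\label{prop:dor}
Let $k\in\NN_1$. Suppose that $|\kappa_Q|\le\ind_{B_Q}$ and $\int P\kappa_Qw=0$ for all $P\in\PP_k$. Put $c_Q(f):=\ell(Q)^{-k}w(Q)^{-1}\int f\kappa_Qw$. Then
\[
 \|\GG c(f)\|_{L^p(w)}\lesssim\|\nabla^kf\|_{L^p(w;X)},\qquad f\in W^{k,p}(w;X).
\]
\end{proposition}
\begin{proof}
Fix a cube $R$ and put $B:=2B_R$.

\textit{Step 1: functions with bounded derivatives.} Let $F\in C^{k-1}(\RR^d;X)$ be such that $\nabla^{k-1}F$ is $1$-Lipschitz. We claim that
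\begin{equation}\label{eq:lip}
 \|\GG_Rc(F)\|_{L^2(w)}\lesssim w(R)^{1/2}.
\end{equation}
After mollifying, subtracting a Taylor polynomial and cutting off outside $B$, we may assume that $F\in\Cc(2B;X)$ and $\|\nabla^kF\|_\infty\lesssim1$. Choose $\varphi\in\Cc(\RR^d)$ with $\widehat\varphi(\xi)=1+O(|\xi|^{k+1})$. Put $\varphi_j:=\delta^{-jd}\varphi(\delta^{-j}\cdot)$ and $F_j:=\varphi_j*\varphi_j*F$. For $|\alpha|=k+1$ and $|h|\le C$, define
\[
 \Phi(x):=\rad{\delta^{-jk}(F_{j+1}-F_j)(x)}_j,\qquad\Phi_{\alpha,h}(x):=\rad{\delta^j\partial^\alpha(\varphi_j*F)(x+\delta^jh)}_j.
\]
For fixed signs, the corresponding sums arise from $\nabla^kF$ by Fourier multipliers that satisfy Mihlin's condition uniformly. So for each $t\in(1,\infty)$ these functions have norm $O(|B|^{1/t})$ in $L^t(\RR^d)$. H\"older's inequality with $t=2(1+\eps)/\eps$ and \eqref{eq:RH} give
\begin{equation}\label{eq:Phi}
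 \|\ind_B\Phi\|_{L^2(w)}+\|\ind_B\Phi_{\alpha,h}\|_{L^2(w)}\lesssim w(R)^{1/2}.
\end{equation}

For $Q\in\DD_j$ we write
\[
 c_Q(F)=c_Q(F_j)+\sum_{n\ge0}c_Q(F_{j+n+1}-F_{j+n}).
\]
By Lemma \ref{lem:LP}(i), the contraction principle and bounded overlap, the $n$-th term of the series contributes at most $C\delta^{nk}\|\ind_B\Phi\|_{L^2(w)}$ to \eqref{eq:lip}.

For the first term fix $x\in Q$. Taylor's formula at $x$ and the moment conditions give
\[
 c_Q(F_j)=\sum_{|\alpha|=k+1}\int\delta^j\partial^\alpha F_j(x+\delta^jh)\dd\sigma_\alpha(h).
\]
The measures $\sigma_\alpha$ depend on $Q$ and $x$, but their supports and total variations are uniformly bounded. We move one factor $\varphi_j$ from $F_j$ onto the measure. This replaces $\sigma_\alpha$ by a uniformly bounded density supported in $\{|h|\le C\}$. By Minkowski's inequality and the contraction principle, these terms contribute at most $C\sum_\alpha\int_{|h|\le C}\Phi_{\alpha,h}(x)\dd h$ to $\GG_Rc(F)(x)$. Now \eqref{eq:Phi} proves \eqref{eq:lip}.

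\textit{Step 2: truncation.} Let $f\in W^{k,p}(w;X)$ and let $g=M_q(\ind_{CB}\nabla^kf)$ be as in Lemma \ref{lem:point}. Put
\[
 \Lambda:=K\av{\|\nabla^kf\|^q}_{CB}^{1/q},\qquad E:=\{x\in S_f\cap B:g(x)\le\Lambda\}.
\]
By the weak type inequality we can fix $K$ such that $w(B\setminus E)\le w(R)/4$. Since $q>1$, the same inequality gives $\int_Bgw\lesssim\Lambda w(R)$.

By Lemma \ref{lem:point}, the jet $(\partial^\alpha f)_{|\alpha|<k}$ satisfies Whitney's compatibility conditions on $E$ with constant $C\Lambda$. Whitney's extension theorem \cite[Section VI.2]{St70}, whose proof applies unchanged to $X$-valued jets, gives an $F\in C^{k-1}(\RR^d;X)$ with the same jet on $E$ such that $\nabla^{k-1}F$ is $C\Lambda$-Lipschitz. Comparing both $f$ and $F$ with $T_xf$ for $x\in E$, we obtain
\[
 \|f(y)-F(y)\|\lesssim\dist(y,E)^k(\Lambda+g(y)),\qquad y\in S_f\cap B.
\]
If $Q$ meets $E$, then $\dist(\cdot,E)\lesssim\ell(Q)$ on $B_Q$. Summing a geometric series, we find
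\[
 \int_E\GG_Rc(f-F)\,w\le\sum_{\substack{Q\subseteq R\\Q\cap E\ne\emptyset}}\ell(Q)^{-k}\int_{B_Q}\|f-F\|\,w\lesssim\int_B(\Lambda+g)\,w\lesssim\Lambda w(R).
\]
Together with \eqref{eq:lip} and Chebyshev's inequality, this shows that $\GG_Rc(f)\le C\Lambda$ on a subset of $R$ of weight at least $w(R)/2$. Finally, $\Lambda\lesssim\inf_RM_q(\nabla^kf)$. We apply Lemma \ref{lem:stop} with $h=CM_q(\nabla^kf)$, sum over $R_0\in\DD_0$ and use that $q<p$.
\end{proof}

The second estimate goes in the opposite direction. Derivatives of bumps do not have mean zero with respect to $w$, but by Proposition \ref{prop:car} they behave as if they did.

\begin{proposition}\label{prop:syn}
Let $(\psi_Q)$ be a bump family, $1\le i\le d$ and let $c=(c_Q)$ be a finitely supported family in $X$. Then
\[
 \Big\|\sum_Qc_Q\,\ell(Q)\partial_i\psi_Q\Big\|_{L^p(w;X)}\lesssim\|\GG c\|_{L^p(w)}.
\]
\end{proposition}
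\begin{proof}
Let $g\in L^{p'}(w;X')$ and $b_Q:=w(Q)^{-1}\int g\,\ell(Q)(\partial_i\psi_Q)\,w$. The pairing of the sum with $g$ equals $\sum_Qw(Q)\av{c_Q,b_Q}$, which is bounded by $\int(\GG c)(\GG b)\,w$. So it suffices to show that $\|\GG b\|_{L^{p'}(w)}\lesssim\|g\|_{L^{p'}(w;X')}$.

Write $\ell(Q)\partial_i\psi_Q=\kappa_Q+\gamma_Q\phi_Q$ with $\int\kappa_Qw=0$ and $|\gamma_Q|\lesssim a(Q)$. The contribution of the $\kappa_Q$ is covered by Lemma \ref{lem:LP}(ii). It remains to treat $b'_Q:=\gamma_Q\av{g\phi_Q}_Q$. Let $1<t<t_1<p'$. Lemma \ref{lem:LP}(i), H\"older's inequality and Proposition \ref{prop:car} give
\[
 \|\GG_Rb'\|_{L^t(w)}\lesssim\|(\GG_Ra)\,g\|_{L^t(w;X')}\lesssim w(R)^{1/t}\av{\|g\|^{t_1}}_R^{1/t_1}.
\]
Chebyshev's inequality and Lemma \ref{lem:stop} with $h=CM_{t_1}g$ complete the proof.
\end{proof}

\section{Decomposition of weighted Sobolev spaces}\label{sec:frame}

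Fix $m\in\NN_0$ and a reference weight $\nu$ for some admissible weight with thick support. We write $(f,g):=\int fg\,\nu$. For $0\ne P\in\PP_m$, the set $\{x\in B:|P(x)|\le\eta\sup_B|P|\}$ has Lebesgue measure $o(1)|B|$ as $\eta\to0$, uniformly in $P$. By \eqref{eq:RH} and \eqref{eq:ref} its $\nu$-measure is $o(1)\nu(B)$. Hence, for balls of bounded radius,
\begin{equation}\label{eq:remez}
 \sup_B|P|\lesssim\av{|P|}_B^\nu,\qquad P\in\PP_m.
\end{equation}

Choose a nonnegative bump family $(\chi_Q)_{Q\in\DD_+}$ such that $\sum_{Q\in\DD_j}\chi_Q=1$ on $S$ for each $j$, and $\chi_Q\gtrsim1$ on $Q$. Let $(P_{Q,i})_i$ be a real orthonormal basis of $\PP_m$ with respect to $\nu(Q)^{-1}\chi_Q\nu\dd x$. By \eqref{eq:remez}, the functions $\chi_QP_{Q,i}$ form bump families. Define
\[
 \pi_Qf:=\sum_i\frac{(f,\chi_QP_{Q,i})}{\nu(Q)}P_{Q,i},\qquad\Pi_jf:=\sum_{Q\in\DD_j}\chi_Q\pi_Qf,\qquad\Pi_{-1}:=0.
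\]
If $\nu$ is a reference weight for $w$, then $\|\Pi_jf\|\lesssim M^wf$ on $S$. Testing on continuous functions with compact support, we conclude that
\begin{equation}\label{eq:conv}
 \Pi_jf\to f\quad\text{in }L^p(w;X)\quad\text{for all }f\in L^p(w;X).
\end{equation}

The next lemma produces vanishing moments on both sides of the expansion. In the translation invariant setting, frames with this feature are constructed in \cite{CHS02}.

\begin{lemma}\label{lem:frame}
There are $N\in\NN_1$ and bump families $(\psi^n_Q)$, $(\widetilde\psi^n_Q)$, $1\le n\le N$, such that on $S$
\[
 \Pi_jf-\Pi_{j-1}f=\sum_{Q\in\DD_j}\sum_{n=1}^N\frac{(f,\psi^n_Q)}{\nu(Q)}\,\widetilde\psi^n_Q,\qquad j\ge0.
\]
For $Q\notin\DD_0$ and $P\in\PP_m$ we have $(P,\psi_Q^n)=(P,\widetilde\psi^n_Q)=0$.
\end{lemma}
\begin{proof}
For $j=0$ this is the definition of $\Pi_0$. Let $j\ge1$. As the claim is an identity between kernels, it suffices to test it on bounded scalar functions $f,g$ with compact support. By orthogonality,
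\[
 (f-\Pi_jf,g)=\sum_{Q\in\DD_j}\int\chi_Q(f-\pi_Qf)(g-\pi_Qg)\,\nu.
\]
Subtract this from the same formula for $j-1$, after inserting the other partition of unity in each of them. This gives
\begin{align*}
 (\Pi_jf-\Pi_{j-1}f,g)=\sum_{Q\in\DD_j}\sum_{R\in\DD_{j-1}}\int\chi_Q\chi_R\big[&(\pi_Qf-\pi_Rf)(g-\pi_Rg)\\
 &+(f-\pi_Qf)(\pi_Qg-\pi_Rg)\big]\nu.
\end{align*}
For each $Q$ only boundedly many $R$ contribute. Expand $\pi_Qf-\pi_Rf=\sum_i\lambda_i(f)P_{Q,i}$. The first half of the integral becomes
\[
 \sum_i\lambda_i(f)\int\chi_Q\chi_RP_{Q,i}\,(g-\pi_Rg)\,\nu.
\]
By the definition of the projections and \eqref{eq:remez}, the first factor has the form $\nu(Q)^{-1}(f,\psi)$ and the second has the form $(g,\widetilde\psi)$, where $\psi$ and $\widetilde\psi$ are bumps for $Q$. The first factor vanishes for $f\in\PP_m$ and the second for $g\in\PP_m$. The second half of the integral is treated in the same way, by expanding $\pi_Qg-\pi_Rg$.
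\end{proof}

From now on $X$ is UMD and $w$ has $\nu$ as a reference weight. Let $\hh^{s,p}(w;X)$ be the space of all $c=(c^n_Q)_{Q\in\DD_+,\,n\le N}$ in $X$ with
\[
 \|c\|_{\hh^{s,p}(w;X)}:=\sum_{n=1}^N\big\|\GG\big((\ell(Q)^{-s}c_Q^n)_Q\big)\big\|_{L^p(w)}<\infty.
\]
By property (iii) of UMD spaces and dominated convergence, the finite truncations of $c$ converge to $c$ in this norm. Define
\[
 \cA f:=\big(\nu(Q)^{-1}(f,\psi^n_Q)\big)_{Q,n},\qquad\cR c:=\sum_{Q,n}c_Q^n\widetilde\psi^n_Q.
\]
These operators do not depend on $p$, on $w$ or on the smoothness. The following result contains Theorem \ref{thm:C}.

\begin{theorem}\label{thm:frame}
If $w$ is $p$-admissible and $k\in\{0,\dots,m\}$, then
\[
 \cA:W^{k,p}(w;X)\to\hh^{k,p}(w;X)\quad\text{and}\quad\cR:\hh^{k,p}(w;X)\to W^{k,p}(w;X)
\]
are bounded and $\cR\cA=\mathrm{id}$.
\end{theorem}
\begin{proof}
The cubes in $\DD_0$ are handled by \eqref{eq:ref} and bounded overlap, so we disregard them. Put $v:=w/\nu\in A_1(\nu)$.

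\textit{Step 1: the operator $\cA$.} For $k=0$ apply Lemma \ref{lem:LP}(ii). For $k\ge1$ write
\[
 \frac{(f,\psi_Q^n)}{\nu(Q)}=\frac1{w(Q)}\int f\kappa_Qw,\qquad\kappa_Q:=\psi_Q^n\,\frac{w(Q)}{v\,\nu(Q)}.
\]
By \eqref{eq:ref} the $\kappa_Q$ are uniformly bounded, so Proposition \ref{prop:dor} applies.

\textit{Step 2: the operator $\cR$.} It suffices to consider finitely supported $c$. For $X'$-valued $g$ put $b^n_Q:=\nu(Q)^{-1}(g,\widetilde\psi^n_Q)$. Since $v^{1-p'}\in A_{p'}(\nu)$, Lemma \ref{lem:LP}(ii) gives
\[
 \Big|\int\av{\cR c,g}\,\nu\Big|\le\sum_n\int(\GG c^n)(\GG b^n)\,\nu\lesssim\|c\|_{\hh^{0,p}(w;X)}\|g\|_{L^{p'}(v^{1-p'}\nu;X')}.
\]
Thus $\|\cR c\|_{L^p(w;X)}\lesssim\|c\|_{\hh^{0,p}(w;X)}$. For $1\le|\alpha|\le k$, the functions $\ell(Q)^{|\alpha|}\partial^\alpha\widetilde\psi^n_Q$ have the form required in Proposition \ref{prop:syn}. Hence
\[
 \|\partial^\alpha\cR c\|_{L^p(w;X)}\lesssim\|c\|_{\hh^{|\alpha|,p}(w;X)}\le\|c\|_{\hh^{k,p}(w;X)}.
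\]
Finally, $\cR\cA f=\lim_j\Pi_jf=f$ by Lemma \ref{lem:frame} and \eqref{eq:conv}.
\end{proof}

\begin{remark}
Step 1 uses only that $f$ and its derivatives lie in $L^p(w;X)$ and satisfy Lemma \ref{lem:point}. For the distance weights on uniform domains $\OO$ mentioned in the introduction, \eqref{eq:qq} holds for all weakly differentiable functions on $\OO$. So Step 1 applies to the Sobolev space defined by distributional derivatives. By Step 2, that space equals $W^{k,p}(w;X)$. In particular, our spaces agree with those of \cite{Ro25}.
\end{remark}

\begin{definition}
For $s\in[0,m]$, let $H^{s,p}(w;X)$ be the space of $f\in L^p(w;X)$ with $\cA f\in\hh^{s,p}(w;X)$, with the norm $\|f\|_{L^p(w;X)}+\|\cA f\|_{\hh^{s,p}(w;X)}$.
\end{definition}

By Theorem \ref{thm:frame},
\begin{equation}\label{eq:HW}
 H^{k,p}(w;X)=W^{k,p}(w;X)\qquad\text{if $w$ is $p$-admissible and }k\in\{0,\dots,m\}.
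\end{equation}
In the scalar case the norm can be expressed without the frame.

\begin{proposition}\label{prop:osc}
For $s\in(0,m]$, the space $H^{s,p}(w;\CC)$ consists of the functions for which \eqref{eq:osc} is finite, and the two norms are equivalent.
\end{proposition}
\begin{proof}
Let $c=\cA f$, $g_j:=\sum_n\sum_{Q\in\DD_j}|c_Q^n|\ind_Q$ and $l:=\lfloor s\rfloor$. By the moment conditions and \eqref{eq:ref}, we have $g_j(x)\lesssim\osc_l(f;x,r)$ for $j\ge1$ and $2A\delta^j\le r\le2A\delta^{j-1}$. For the first few generations we use $g_j\lesssim Mf$ instead. This bounds the $H^{s,p}$-norm by \eqref{eq:osc}.

Conversely, let $f_j$ be the part of $\cR c$ from generation $j$, so that $f=\sum_jf_j$ in $L^p(w)$. Let $\delta^{i+1}<r\le\delta^i$. For $j\ge i$ we have $\av{|f_j|}_{B(x,r)}\lesssim Mg_j(x)$. For $j<i$, Taylor's formula gives $\osc_l(f_j;x,r)\lesssim\delta^{(i-j)(l+1)}Mg_j(x)$. With $\sigma:=\min\{s,l+1-s\}>0$ we obtain
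\[
 r^{-s}\osc_l(f;x,r)\lesssim\sum_{j\ge0}\delta^{\sigma|i-j|}M(\delta^{-js}g_j)(x).
\]
Young's inequality and the Fefferman--Stein inequality finish the proof.
\end{proof}

\section{Complex interpolation of Sobolev spaces}\label{sec:int}

\subsection{Interpolation of the sequence spaces}

\begin{lemma}\label{lem:seq}
Let $w_0,w_1$ have the common reference weight $\nu$, let $p_0,p_1\in(1,\infty)$ and let $X$ be UMD. With $p,w$ as in \eqref{eq:par} and $s=(1-\theta)s_0+\theta s_1$, we have
\[
 [\hh^{s_0,p_0}(w_0;X),\hh^{s_1,p_1}(w_1;X)]_\theta=\hh^{s,p}(w;X).
\]
\end{lemma}
\begin{proof}
We may assume that $N=1$. Let $\Rad^s$ be the space of sequences in $X$ with finite norm $\rad{\delta^{-js}x_j}_{j\ge0}$. Finite sequences are dense in it, and the multipliers $(\delta^{\ii jt})_j$ are bounded uniformly in $t\in\RR$. The usual argument for weighted sequence spaces therefore gives $[\Rad^{s_0},\Rad^{s_1}]_\theta=\Rad^s$.

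The map $c\mapsto(\sum_{Q\in\DD_j}c_Q\ind_Q)_j$ embeds $\hh^{s,p}(w;X)$ isometrically into $L^p(w;\Rad^s)$. It has the left inverse that sends $(g_j)_j$ to the family $\av{g_j}^\nu_Q$, $Q\in\DD_j$. This left inverse is bounded, by \eqref{eq:ref}, the contraction principle and Lemma \ref{lem:LP}(i) for the weight $w$. The same two maps work at both endpoints, so the result follows from \eqref{eq:SW}.
\end{proof}

\subsection{Main results}
The proofs of the following three theorems are given in Section \ref{ss:proofs}.

\begin{theorem}[Sufficiency]\label{thm:H}
For $i\in\{0,1\}$ let $p_i\in(1,\infty)$, $s_i\in[0,m]$ and let $w_i$ be $p_i$-admissible with thick support. Suppose that $w_0,w_1$ have a common reference weight $\nu$, and let $X$ be UMD. With $p,w$ as in \eqref{eq:par} and $s=(1-\theta)s_0+\theta s_1$, we have
\[
 [H^{s_0,p_0}(w_0;X),H^{s_1,p_1}(w_1;X)]_\theta=H^{s,p}(w;X).
\]
\end{theorem}

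\begin{theorem}[Necessity]\label{thm:nec}
In the setting of Theorem \ref{thm:A}, suppose that \eqref{eq:main} holds. Then $S$ is thick and $X$ is UMD.
\end{theorem}

Theorem \ref{thm:B} follows from Theorem \ref{thm:H}, \eqref{eq:HW} and Proposition \ref{prop:osc}. Here we take $\nu=w_0$ if $w_0=w_1$, and use Lemma \ref{lem:ref} otherwise. Together with Theorem \ref{thm:nec}, this also proves Theorem \ref{thm:A}. For $p$-admissible $w$, it follows moreover that $H^{s,p}(w;X)$ does not depend on the choices made in Section \ref{sec:frame}.\\

We turn to boundary conditions. Let $D\subseteq S$ be closed and nonempty, and put $\rho:=\min\{1,\dist(\cdot,D)\}$. Let $W^{k,p}_D(w;X)$ be the closure of $\Cc(\RR^d\setminus D;X)$ in $W^{k,p}(w;X)$. Let $K^{k,p}_D(w;X)$ be the completion of the same test functions in the larger norm $\sum_{|\alpha|\le k}\|\rho^{|\alpha|-k}\partial^\alpha f\|_{L^p(w;X)}$. We say that \emph{Hardy's inequality of order $k$} holds if the two spaces coincide.

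\begin{theorem}[Dirichlet conditions]\label{thm:Dir}
In the setting of Theorem \ref{thm:A}, let $S$ be thick and let $X$ be UMD.
\begin{enumerate}[(i)]
\item For every $D$ we have $[K_D^{k_0,p}(w;X),K_D^{k_1,p}(w;X)]_\theta=K_D^{k,p}(w;X)$. Hence, if Hardy's inequality holds for the orders $k_0$ and $k_1$, then
\begin{equation}\label{eq:Dir}
 [W_D^{k_0,p}(w;X),W_D^{k_1,p}(w;X)]_\theta=W_D^{k,p}(w;X)
\end{equation}
if and only if it holds for the order $k$.
\item Suppose that for some $q_1\in[1,p)$ we have $\av{|u|}_B\lesssim r\av{|\nabla u|^{q_1}}_{CB}^{1/q_1}$ for all $u\in\Cc(\RR^d\setminus D)$ and all balls of radius $r\le2$ centred in $D$. Then Hardy's inequality holds for every order, and so does \eqref{eq:Dir}.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) is a form of the uniform fatness of \cite{Le88}. For power weights on smooth domains, (i) goes back to \cite{Lo00}. Unweighted first-order spaces with a Dirichlet condition on part of a rough boundary are interpolated in \cite{BE19}.

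\subsection{The proofs of Theorems \ref{thm:H}, \ref{thm:nec} and \ref{thm:Dir}}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm:H}]
By \eqref{eq:ref}, all spaces embed into $L^1_{\rm loc}(\nu;X)$. Denote the interpolation space by $Y$, and assume first that $s_0,s_1$ are integers. By \eqref{eq:HW}, Theorem \ref{thm:frame} and Lemma \ref{lem:seq}, the operators $\cA:Y\to\hh^{s,p}(w;X)$ and $\cR:\hh^{s,p}(w;X)\to Y$ are bounded. Also $Y\hookrightarrow L^p(w;X)$ by \eqref{eq:SW}. Hence $Y\hookrightarrow H^{s,p}(w;X)$. Conversely, if $f\in H^{s,p}(w;X)$, then \eqref{eq:conv} gives $f=\lim_j\Pi_jf=\cR\cA f\in Y$, with the required estimate.

Applying this to the couple $(L^{p_i}(w_i;X),W^{m,p_i}(w_i;X))$, we see that $\cR:\hh^{s_i,p_i}(w_i;X)\to H^{s_i,p_i}(w_i;X)$ is bounded for all real $s_i\in[0,m]$. The argument above then applies to real $s_0,s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
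By the closed graph theorem, the norms in \eqref{eq:main} are equivalent.

\textit{Step 1: thickness.} Let $x_0\in S$, $r<1$ and $|e|=1$. Suppose that $|e\cdot(x-x_0)|\le\eta r$ on $S\cap B$, where $B=B(x_0,r)$ and $\eta\le1$. Let $\zeta$ be a cut-off function for the unit ball that equals $1$ on the ball of radius $\frac12$, and put
\[
 u(x):=\zeta\Big(\frac{x-x_0}r\Big)\Big(\frac{e\cdot(x-x_0)}r\Big)^k,
\]
multiplied by a unit vector of $X$. Then
\[
 \|u\|_{W^{k_0,p}}\lesssim\eta r^{-k_0}w(B)^{1/p},\quad\|u\|_{W^{k_1,p}}\lesssim r^{-k_1}w(B)^{1/p},\quad\|u\|_{W^{k,p}}\gtrsim r^{-k}w(B)^{1/p}.
\]
The inequality $\|u\|_{W^{k,p}}\lesssim\|u\|_{W^{k_0,p}}^{1-\theta}\|u\|_{W^{k_1,p}}^\theta$ forces $\eta\gtrsim1$.

\textit{Step 2: blow-up.} After a translation and a multiplication by a constant, $0$ is a Lebesgue point of $w$ with $w(0)=1$. The weights $w_r:=w(r\,\cdot)$ are $p$-admissible with the same constants, and $w_r\to1$ in $L^1_{\rm loc}$ as $r\to0$. Fix $\chi\in\Cc(\RR^d)$ with
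\[
 \int\chi=1\quad\text{and}\quad\int\chi(x)e^{-\ii\xi x_1}\dd x=0\quad\text{for }\xi\in\ZZ\setminus\{0\},
\]
and a ball $B$ around $0$ that contains its support. Put $k(z):=(1-z)k_0+zk_1$.

Let $f\in\Cc(\RR^d;X)$. By \eqref{eq:main} there is an $F_0\in\mathscr H(W^{k_0,p}(w;X),W^{k_1,p}(w;X))$ with $F_0(\theta)=f(\cdot/r)$ and norm $O(r^{d/p-k}\|f\|_{W^{k,p}(w_r;X)})$. Put $F_1(z):=r^{k-k(z)}F_0(z)(r\,\cdot)$. Then $F_1(\theta)=f$ and
\[
 \|\nabla^nF_1(z)\|_{L^p(w_r;X)}\lesssim\|f\|_{W^{k,p}(w_r;X)}\qquad\text{for }\operatorname{Re}z\in\{0,\theta,1\},\ n=k(\operatorname{Re}z).
\]
On the middle line this follows from \eqref{eq:shift} and the other inclusion in \eqref{eq:main}.

Let $\pi$ be the orthogonal projection onto $\PP_{k_1}$ in $L^2(\ind_Bw_r)$. For small $r$ it is uniformly bounded from $L^p(\ind_Bw_r;X)$ into $C^{k_1}(\overline B;X)$. By Lemma \ref{lem:point} and the maximal theorem, every $G\in W^{n,p}(w_r;X)$ can be corrected by a polynomial of degree less than $n$ so that, on $B$, all derivatives of order at most $n$ have $L^p(w_r)$-norm $O(\|\nabla^nG\|_{L^p(w_r;X)})$. Consequently $F(z):=\chi\,(F_1(z)-\pi F_1(z))$ satisfies
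\begin{equation}\label{eq:F}
 \|F(z)\|_{W^{n,p}(w_r;X)}\le C\|f\|_{W^{k,p}(\RR^d;X)},\qquad\operatorname{Re}z\in\{0,\theta,1\},\ n=k(\operatorname{Re}z),
\end{equation}
for all sufficiently small $r$. The constant $C$ does not depend on $f$ or $r$.

\textit{Step 3: integration by parts.} We claim that, as $r\to0$,
\begin{equation}\label{eq:ibp}
 \Big\|\int(\partial_1G)\,w_r\Big\|\le o(1)\|G\|_{W^{1,p}(w_r;X)}
\end{equation}
uniformly for $G\in\Cc(B;X)$, and hence on the closure of this space. We may assume that $G$ is real-valued with norm $1$. For $\Lambda>0$ let $E$ be the set of points in the support of $w_r$ at which $|G|+M_q^{w_r}(\nabla G)\le\Lambda$. Its complement has weight $O(\Lambda^{-p})$. By Lemma \ref{lem:point}, Lipschitz extension and a cut-off, there is a $C\Lambda$-Lipschitz function $\widetilde G$, supported in $2B$, that agrees with $G$ on $E$. We have $\nabla\widetilde G=\nabla G$ almost everywhere on $E$, and $\int\partial_1\widetilde G=0$. Therefore
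\[
 \Big|\int(\partial_1G)\,w_r\Big|\lesssim\Lambda^{1-p}+\Lambda\|w_r-1\|_{L^1(2B)}.
\]
This proves \eqref{eq:ibp}. For fixed $f$ and $\xi$, and $z,n$ as in \eqref{eq:F}, repeated application gives
\begin{equation}\label{eq:ibp2}
 (\ii\xi)^n\int F(z)e^{-\ii\xi x_1}w_r=\int(\partial_1^nF(z))e^{-\ii\xi x_1}w_r+o(1),
\end{equation}
uniformly in $z$.

\textit{Step 4: changing signs.} Let $J,L\in\NN_1$ and $\Gamma:=\{-L,\dots,L\}^J\setminus\{0\}$. For $\beta\in\Gamma$ let $j(\beta)$ be the last index with $\beta_j\neq0$. Let $u(t)=\sum_{\beta\in\Gamma}u_\beta e^{\ii\beta\cdot t}$ have norm $1$ in $L^p(\TT^J;X)$, and let $\sigma_1,\dots,\sigma_J\in\{-1,1\}$. In the rest of the proof the $O$-terms may depend on $J$, $L$ and $u$, but the constants $C$ do not.

For small $\tau>0$ choose integers $N_1\ge1/\tau$ and $N_{j+1}\ge N_j/\tau$ with
\[
 \big|N_j^{-\ii\tau(k_1-k_0)}-\sigma_j\big|\le\tau,\qquad 1\le j\le J.
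\]
This is possible since $\log N\to\infty$ and $\log(N+1)-\log N\to0$. Put $\mathbf N:=(N_1,\dots,N_J)$ and $\xi_\beta:=\beta\cdot\mathbf N$. For small $\tau$ the $\xi_\beta$ are distinct and $\frac12\le|\xi_\beta|/N_{j(\beta)}\le2L$. Fix $\zeta\in\Cc(\RR^d)$ with $\zeta=1$ on $B$ and let
\[
 f(x):=\zeta(x)\sum_{\beta\in\Gamma}(\ii\xi_\beta)^{-k}u_\beta e^{\ii\xi_\beta x_1}.
\]
Then $\partial_1^kf(x)=\zeta(x)u(x_1\mathbf N)+O(\tau)$, while $f$ and all its other derivatives of order at most $k$ are $O(\tau)$. By Weyl's criterion, the closed curves $x_1\mapsto x_1\mathbf N$ equidistribute in $\TT^J$ as $\tau\to0$. Hence $\|f\|_{W^{k,p}(\RR^d;X)}\le C$ for small $\tau$.

Take $F$ from Step 2, with $r$ so small, depending on $\tau$, that the errors in \eqref{eq:ibp2} are at most $\tau$ for $\xi=0$ and all $\xi_\beta$. Define
\[
 h_\beta(z):=(\ii\xi_\beta)^kN_{j(\beta)}^{k(z)-k}\int F(z)e^{-\ii\xi_\beta x_1}w_r.
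\]
This function is bounded and continuous on the strip and holomorphic in its interior. By \eqref{eq:F} and \eqref{eq:ibp2} it is $O(1)$ on both boundary lines, uniformly in $\tau$. The three lines lemma and Cauchy's estimate give
\[
 h_\beta(\theta+\ii\tau)=h_\beta(\theta)+O(\tau).
\]
Next, $F(\theta)=\chi f-\chi\pi f$, and the second term has $C^k$-norm $O(\tau)$. By the choice of $\chi$, we obtain $h_\beta(\theta)=u_\beta+O(\tau)$ if $r$ is small enough. Put $g:=\partial_1^kF(\theta+\ii\tau)$. Then \eqref{eq:F}, \eqref{eq:ibp2} and the choice of the $N_j$ give
\begin{equation}\label{eq:g}
 \|g\|_{L^p(w_r;X)}\le C,\qquad\int g\,w_r=O(\tau),\qquad\int g\,e^{-\ii\xi_\beta x_1}w_r=\sigma_{j(\beta)}u_\beta+O(\tau).
\end{equation}

\textit{Step 5: transference.} Let $\math{K}\ge0$ be the Fej\'er kernel on $\TT^J$ with spectrum $\Gamma\cup\{0\}$, and put
\[
 Tg(t):=\int_B\math{K}(t-x_1\mathbf N)\,g(x)\,w_r(x)\dd x.
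\]
The kernel has mean $1$ in $t$. Since all $\xi_\beta$ are nonzero, it also has mean $1$ over a period in $x_1$. So its integral against $\ind_Bw_r$ is at most $C$ for small $r$, uniformly in $t$. By Schur's test, $\|Tg\|_{L^p(\TT^J;X)}\le C$. Inserting \eqref{eq:g} and letting $\tau\to0$, we find
\[
 \Big\|\sum_{\beta\in\Gamma}\widehat{\math{K}}(\beta)\,\sigma_{j(\beta)}u_\beta e^{\ii\beta\cdot t}\Big\|_{L^p(\TT^J;X)}\le C.
\]
Now keep $u$ fixed and let $L\to\infty$, so that $\widehat{\math{K}}(\beta)\to1$. The terms with $j(\beta)=j$ form the $j$-th martingale difference of $u$ for the coordinate filtration of $\TT^J$. By density, these martingale differences are unconditional in $L^p(\TT^J;X)$, uniformly in $J$. They include all Paley--Walsh martingale differences. Hence $X$ is UMD.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dir}]
\textit{Step 1: proof of (i).} Choose a Whitney partition of unity $(\zeta_n)$ on $\RR^d\setminus D$ and functions $\widetilde\zeta_n\in\Cc(\RR^d\setminus D)$ with $\widetilde\zeta_n\zeta_n=\zeta_n$. We can arrange that the supports of the $\widetilde\zeta_n$ have bounded overlap, that $\rho\eqsim r_n\le1$ on them, and that the derivatives of order $j$ of $\zeta_n$ and $\widetilde\zeta_n$ are $O(r_n^{-j})$.

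Let $W_n^l$ be $W^{l,p}(w;X)$ with the norm $\sum_{|\alpha|\le l}r_n^{|\alpha|-l}\|\partial^\alpha f\|_{L^p(w;X)}$. The weights $w(r_n\,\cdot)$ satisfy \eqref{eq:adm} and \eqref{eq:thick} with uniform constants. So Theorem \ref{thm:A} and scaling give $[W_n^{k_0},W_n^{k_1}]_\theta=W_n^k$ uniformly in $n$. By the product rule, the maps $f\mapsto(\zeta_nf)_n$ and $(f_n)_n\mapsto\sum_n\widetilde\zeta_nf_n$ exhibit $K_D^{l,p}(w;X)$ as a retract of the $\ell^p$-sum of the spaces $W^l_n$, for every $l$. Complex interpolation commutes with $\ell^p$-sums \cite[Section 1.18.1]{Tr78}, and (i) follows.

\textit{Step 2: proof of (ii).} By increasing one of the exponents we may assume that $q_1=q$. Let $u\in\Cc(\RR^d\setminus D;X)$ and $x\in S$ with $0<\rho(x)<1$. Let $B$ be the ball of radius $2\rho(x)$ around a nearest point of $D$. We apply functionals to $u$, telescope \eqref{eq:qq} from $x$ to $B$ and use the hypothesis on $B$. This gives $\|u(x)\|\lesssim\rho(x)M_q(\ind_{CB}\nabla u)(x)$. Since $\rho\lesssim\rho(x)$ on $CB$, it follows that
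\[
 \|\rho^{-j}u\|_{L^p(w;X)}\lesssim\|\rho^{1-j}\nabla u\|_{L^p(w;X)}+\|u\|_{L^p(w;X)},\qquad j\in\NN_1.
\]
Iteration yields Hardy's inequality of every order, and (i) gives \eqref{eq:Dir}.
\end{proof}

\end{document}
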